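\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\renewcommand{\AA}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\gq}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
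\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Toric Stacks with Non-split Tori: A Parity Obstruction to Noncommutative Crepant Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Bergh conjectured that every affine Gorenstein toric variety has a noncommutative crepant resolution. We show that this fails once the torus is allowed to be non-split, even if the resolution may be twisted by a Brauer class. The real fourfold $u^2+v^2=z_1z_2z_3$ is an example. For the real forms of all unimodular Lawrence toric varieties, we determine exactly when a resolution exists, both twisted and untwisted. The main tool is a parity invariant which constrains every resolution, whether or not it is built from modules of rank one. As an application, we obtain Gorenstein quotients of complex representations of reductive groups, including $SL_2$, with no twisted noncommutative crepant resolution. The conjecture for split tori remains open.
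\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Geraschenko and Satriano \cite{GS1,GS2} study toric stacks over an algebraically closed field, and ask how to recognize them from the presence of a dense torus. Among their near misses is a stack $[\AA^2/(\ZZ/2\ltimes\GG_m)]$, which is toric only after passing to a double cover \cite[\S5]{GS2}. Such twists are unavoidable over other fields, where the dense torus need not be split \cite{ELST}. They also occur along the strata of quotients by reductive groups over $\CC$. This paper is about their effect on one of the main applications of toric stacks, the construction of noncommutative crepant resolutions (NCCRs).

Van den Bergh introduced NCCRs in \cite{VdB04}, and conjectured that every affine Gorenstein toric variety has one \cite{VdB22}. This is known in dimension three \cite{Bro} and when the weights of the Cox ring are quasi-symmetric \cite{SVdB17,HLS}. See \cite{MS,HN} for recent progress, including constructions with summands of higher rank. \v Spenko and Van den Bergh also allow \emph{twisted} NCCRs, whose generic fiber is an arbitrary central simple algebra. Twisted NCCRs exist for many quotient singularities which have no ordinary one. Our main result is that non-split toric varieties may have neither kind.

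We work with the following class. Let $\beta_1,\dots,\beta_n\in\ZZ^r$ be non-zero vectors which span $\QQ^r$, and suppose that any $r$ linearly independent $\beta_i$ form a basis of $\ZZ^r$. A \emph{normal} is a primitive functional $\lambda\colon\ZZ^r\to\ZZ$ whose kernel is spanned by some of the $\beta_i$. Then $\lambda(\beta_i)\in\{0,\pm1\}$ for all $i$, and we put
\[
 m_\lambda=\#\{i\mid\lambda(\beta_i)\ne0\}.
\]
We assume that $m_\lambda\geq2$ for every normal. Let $\GG_m^r$ act on $\AA^{2n}$ with weights $\pm\beta_1,\dots,\pm\beta_n$. The good moduli space $X_\beta$ of the toric stack $[\AA^{2n}/\GG_m^r]$ is a \emph{unimodular Lawrence toric variety}. It is Gorenstein, its class group is $\ZZ^r$, and it has an NCCR.

By a \emph{toric form} of $X_\beta$ over a field $k$, we mean a $k$-variety with a dense torus, whose action on itself extends, which becomes the toric variety $X_\beta$ over $\bar k$. The Galois group $\Gamma=\Gal(\bar k/k)$ then acts on $\ZZ^r$. A normal $\lambda$ is \emph{reversed} if $\gamma\lambda=-\lambda$ for some $\gamma\in\Gamma$.

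\begin{mainthm}
Let $X$ be a toric form of $X_\beta$ over a field $k$ of characteristic $0$. Suppose that the image of $\Gamma$ in $GL_r(\ZZ)$ has order at most $2$, as it does for $k=\RR$, or that it contains $-1$.
\begin{enumerate}
\item $X$ has an NCCR if and only if $m_\lambda$ is odd for every reversed normal $\lambda$.
\item $X$ has a twisted NCCR if and only if there is a $B\in\QQ^r$ whose class in $(\QQ/\ZZ)^r$ is $\Gamma$-invariant and which satisfies $\lambda(B)\notin\frac12m_\lambda+\ZZ$ for every normal $\lambda$.
\end{enumerate}
\end{mainthm}

In particular, every $X_\beta$ which is not a product of examples with $r=1$ has a form over $\QQ$ and over $\RR$ with no twisted NCCR (Corollary \ref{cor:compact}). The smallest is
\[
 u^2+v^2=z_1z_2z_3.
\]
It follows that no construction of NCCRs for complex toric varieties can be compatible with automorphisms of the fan (Corollary \ref{cor:equivariant}). In \S\ref{sec:application} we deduce that Gorenstein quotients $V\gq G$ over $\CC$ need not have twisted NCCRs, even for $G=SL_2$.

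The existence statements follow by descent from \cite{SVdB17,HLS}. The new part is non-existence, which has to cover modules of arbitrary rank. We prove it without classifying modules. In odd dimension, the Euler form on the simple modules of an NCCR is alternating, so its corank has the parity of its size. Applying this to the simple modules of each Galois type gives a congruence among three Grothendieck groups of the punctured spectrum. These groups depend only on a Brauer class. We may therefore compute them with a convenient \emph{non-crepant} resolution, and we find that the congruence can fail.

The closest earlier obstruction known to us is Dao's theorem that a factorial three-dimensional isolated hypersurface singularity has no NCCR \cite{Dao}. It gives the case $m=2$ of Example \ref{eg:hermitian}. The idea that a node with monodromy carries a $B$-field equal to $\frac12$ appears in \cite{KKSS}. Our obstruction applies to singularities of arbitrarily large codimension (Example \ref{eg:deep}), where these three-dimensional arguments are not available.

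\begin{remark}
We do not settle Van den Bergh's conjecture as originally stated, over an algebraically closed field. A split torus reverses no normals, so the obstruction vanishes there. We also give no criterion for non-unimodular weights. For Galois actions outside the hypothesis of Theorem \ref{thm:main}, we obtain a necessary condition and a sufficient condition (Propositions \ref{prop:necessary} and \ref{prop:sufficient}), which need not coincide.
\end{remark}

\subsection*{Logical Dependence of Sections}
Section \ref{sec:technical} is used throughout. Section \ref{sec:local} proves the obstruction for one isolated singularity and contains the main argument. Section \ref{sec:main} reduces the main theorem to that case, and \S\ref{sec:application} depends on \S\ref{sec:main}.

\section{Preliminary Technical Results}\label{sec:technical}

All rings contain $\QQ$, and modules are finitely generated right modules.

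\subsection{Some Facts About Twisted Resolutions}

\begin{definition}\label{def:nccr}
Let $R$ be a normal noetherian Gorenstein domain of finite dimension. A \emph{twisted NCCR} of $R$ is a non-zero module-finite $R$-algebra $\Lambda$ such that
\begin{enumerate}
\item $\Lambda$ is maximal Cohen--Macaulay over $R$,
\item $\Lambda_\p$ is Azumaya for every prime $\p$ of height at most $1$, and
\item $\Lambda$ has finite global dimension.
\end{enumerate}
It is an \emph{NCCR} if $\Lambda\cong\End_R(M)$ for a reflexive $R$-module $M$.
\end{definition}

\begin{remark}\label{rmk:azumaya}
Twisted NCCRs localize, and they are Azumaya over the regular locus. Indeed, $\Lambda$ is locally free there, so $\Lambda\otimes\Lambda^{\mathrm{op}}\to\End(\Lambda)$ is a map of vector bundles which is an isomorphism in codimension $1$.
\end{remark}

\begin{lemma}\label{lem:ascent}
Let $(R,\p)\to(A,\m)$ be a flat local homomorphism of normal Gorenstein local domains with $\p A=\m$. If $\Lambda$ is a twisted NCCR of $R$, then $\Lambda\otimes_RA$ is a twisted NCCR of $A$.
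\end{lemma}
\begin{proof}
Conditions (1) and (2) follow from flatness and going down. In characteristic $0$, a finite-dimensional semisimple algebra stays semisimple under any field extension. So $(\Lambda/\rad\Lambda)\otimes_RA$ is the quotient of $\Lambda\otimes_RA$ by its radical. It has finite projective dimension by flatness. For a module-finite algebra over a noetherian local ring, this projective dimension is the global dimension.
\end{proof}

The next lemma is a consequence of the Calabi--Yau property studied in \cite{IR}.

\begin{lemma}\label{lem:skew}
Let $A$ be a complete local normal Gorenstein domain of odd dimension $d$ with coefficient field $F$, and let $\Lambda$ be a twisted NCCR of $A$. Then the form
\[
 \chi(S,T)=\sum_l(-1)^l\dim_F\Ext^l_\Lambda(S,T)
\]
on modules of finite length is skew-symmetric.
\end{lemma}
\begin{proof}
The reduced trace gives a bimodule map $\Lambda\to\Hom_A(\Lambda,A)$. Both sides are reflexive and the map is an isomorphism in codimension $1$, so it is an isomorphism. As $\Lambda$ is maximal Cohen--Macaulay, we get $\Lambda\cong\RHom_A(\Lambda,A)$. Local duality now gives
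\[
 \RHom_\Lambda(S,\Lambda)\cong\RHom_A(S,A)\cong S^*[-d],
\]
where $S^*$ is the $F$-linear dual. Since $S$ is perfect,
\[
 \RHom_\Lambda(S,T)\cong T\otimes^L_\Lambda S^*[-d]\cong\RHom_\Lambda(T,S)^*[-d].
\]
Hence $\chi(S,T)=(-1)^d\chi(T,S)$.
\end{proof}

\subsection{Brauer Classes and Slopes}

\begin{lemma}\label{lem:brauer}
Let $V$ be a representation of $G$ over an algebraically closed field, where $G$ is a torus or $SL_2$, and suppose $X=V\gq G$ is Gorenstein. Suppose $V\to X$ is a $G$-torsor over an open set $X^\circ$ whose preimage $V^\circ$ has complement of codimension at least $2$. Then $\Cl X=\Hom(G,\GG_m)$, and every twisted NCCR of $X$ is an NCCR.
\end{lemma}
\begin{proof}
We have $\mathcal O(X^\circ)=\mathcal O(V^\circ)^G=\mathcal O(X)$. As $X$ is normal and affine, $X\smallsetminus X^\circ$ has codimension at least $2$. So $\Cl X=\Pic[V^\circ/G]=\Hom(G,\GG_m)$. By purity and homotopy invariance,
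\[
 H^2(X^\circ,\mu_l)=H^2([V/G],\mu_l)=H^2(BG,\mu_l)=\Hom(G,\GG_m)/l
\]
for every $l\geq1$. These classes come from line bundles, so $\Br X^\circ=0$ by the Kummer sequence. By Remark \ref{rmk:azumaya}, a twisted NCCR restricts on $X^\circ$ to the endomorphism algebra of a vector bundle. Taking reflexive extensions finishes the proof.
\end{proof}

\begin{definition}\label{def:slope}
Let $\Lambda\cong\End_R(M)$ with $M$ reflexive. The \emph{slope} of $\Lambda$ is the class of $c_1(M)/\rk M$ in $\Cl(R)\otimes\QQ/\ZZ$.
\end{definition}

The algebra $\Lambda$ determines $M$ up to a twist by a reflexive module of rank one, so the slope is well defined. In particular, it is Galois-invariant whenever $\Lambda$ is defined over a subfield.

\section{The Local Parity Theorem}\label{sec:local}

Throughout this section, $F$ is a field whose absolute Galois group is a non-trivial procyclic pro-$2$ group. By the Artin--Schreier theorem, either $F$ is real closed or the group is $\ZZ_2$. In the second case $F$ has cohomological dimension $1$. So in both cases:
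\begin{itemize}
\item every proper finite extension of $F$ is cyclic of even degree, contains the unique quadratic extension $F'$, and has trivial Brauer group;
\item $\Br F$ has order at most $2$.
\end{itemize}

Fix $m\geq2$. Grade $F'[x_1,\dots,x_m,y_1,\dots,y_m]$ by $\deg x_i=1$ and $\deg y_i=-1$. Let $A'$ be the completion of the degree $0$ part at the origin, and let $A'_w$ be the completion of the degree $w$ part. The generator $\sigma$ of $\Gal(F'/F)$ acts semilinearly by exchanging $x_i$ and $y_i$. Put $A=(A')^\sigma$.

Thus $A$ is the complete local ring at the vertex of the cone of Hermitian $m\times m$ matrices of rank at most one. It is a normal Gorenstein isolated singularity of dimension $2m-1$. We write $U$ for its punctured spectrum, and use a subscript $E$ for base change to a finite extension $E$ of $F$.

\subsection{A Parity Invariant}

Let $\Lambda$ be a module-finite $A$-algebra of finite global dimension which is Azumaya over $U$. Write $G_0(\Lambda|_U)$ for the Grothendieck group of coherent $\Lambda|_U$-modules. Restriction of scalars gives a map
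\[
 G_0(\Lambda_{F'}|_U)\longrightarrow G_0(\Lambda|_U),
\]
whose cokernel is killed by $2$. Let $\tau(\Lambda)$ be the dimension of this cokernel over $\FF_2$.

\begin{definition}\label{def:delta}
For a finite extension $E$ of $F'$, put
\[
 \delta_E(\Lambda)=\rk G_0(\Lambda_E|_U)+\sum_D\tau(\Lambda\otimes_FD),
\]
where $D$ runs over the central division algebras over $F$.
\end{definition}

\begin{remark}\label{rmk:morita}
Brauer-equivalent Azumaya algebras on $U$ are Morita equivalent, compatibly with extension and restriction of scalars. Moreover $\Br F$ dies in $E$, and tensoring $\Lambda$ with an element of $\Br F$ permutes the terms of the sum. So $\delta_E(\Lambda)$ depends only on the class of $\Lambda|_U$ in $\Br U$ modulo the image of $\Br F$.
\end{remark}

Let $S_i$ be the simple $\Lambda$-modules, $P_i$ their projective covers, and $D_i=\End(S_i)$. Since $A$ is complete and $\Lambda$ has finite global dimension, $G_0(\Lambda)$ is free on the $[P_i]$. Write
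\[
 [S_i]=\sum_jc_{ij}[P_j].
\]
By the localization sequence, $G_0(\Lambda|_U)$ is the quotient of $G_0(\Lambda)$ by the classes $[S_i]$.

\begin{lemma}\label{lem:tau}
Let $I=\{i\mid D_i=F\}$. Then $\tau(\Lambda)$ is the corank over $\FF_2$ of the square matrix $(c_{ij})_{i,j\in I}$.
\end{lemma}
\begin{proof}
We determine the image of $G_0(\Lambda_{F'})$ in $G_0(\Lambda)$. If $i\in I$, then $P_i\otimes F'$ is indecomposable, and it restricts to $P_i^{\oplus2}$. If $i\notin I$, then either $D_i$ is a quaternion algebra split by $F'$, or $D_i$ is a field containing $F'$. In both cases $P_i\otimes F'$ has two indecomposable summands, each restricting to $P_i$. Every indecomposable projective $\Lambda_{F'}$-module arises in one of these ways. So the cokernel of restriction is $\bigoplus_{i\in I}\FF_2[P_i]$.

It remains to divide by the classes $[S_i]$. For $i\notin I$, the module $S_i$ is a restriction from $\Lambda_{F'}$, so its class is already zero. The other $S_i$ give the rows of the matrix.
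\end{proof}

\begin{proposition}\label{prop:even}
If $\Lambda$ is a twisted NCCR of $A$ and $E\supseteq F'$ contains the centers of all the $D_i$, then $\delta_E(\Lambda)$ is even.
\end{proposition}
\begin{proof}
We have $\chi(S_i,S_j)=c_{ij}\dim_FD_j$. By Lemma \ref{lem:skew}, the integer matrix $(c_{ij})_{i,j\in I}$ is therefore skew-symmetric. Its reduction modulo $2$ is alternating, so it has even rank. Lemma \ref{lem:tau} gives
\[
 \tau(\Lambda)\equiv\#\{i\mid D_i=F\}\pmod2.
\]
Each $\Lambda\otimes_FD$ is also a twisted NCCR. Its simple modules with endomorphism ring $F$ correspond to the $i$ with $D_i\cong D$. Summing over $D$, we get
\begin{equation}\label{eq:sum}
 \sum_D\tau(\Lambda\otimes_FD)\equiv\#\{i\mid D_i\text{ has center }F\}\pmod2.
\end{equation}

Next, $\Lambda_E$ is a twisted NCCR of $A_E$ by Lemma \ref{lem:ascent}, and all its simple modules have endomorphism ring $E$. Their number is $N=\sum_i[Z(D_i):F]$. By Lemma \ref{lem:skew} again, $G_0(\Lambda_E|_U)$ is the cokernel of a skew-symmetric $N\times N$ integer matrix. So its rank is congruent to $N$ modulo $2$. Every degree $[Z(D_i):F]$ other than $1$ is even, so $N$ is congruent to the right side of \eqref{eq:sum}. The two contributions to $\delta_E(\Lambda)$ thus have the same parity.
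\end{proof}

\subsection{A Non-crepant Model}

Put
\[
 \Theta'=\End_{A'}\Bigl(\bigoplus_{j=0}^mA'_j\Bigr)=\bigoplus_{i,j=0}^mA'_{i-j}.
\]
We let $\sigma$ act by sending the $(i,j)$ entry to the $(m-i,m-j)$ entry. This is a semilinear involution of the algebra $\Theta'$. Let $\Theta$ be its fixed ring, so that $\Theta_{F'}=\Theta'$. Each $A'_j$ is a line bundle on $U_{F'}$, so $\Theta$ is Azumaya over $U$.

\begin{proposition}\label{prop:odd}
The algebra $\Theta$ has finite global dimension. For every finite extension $E$ of $F'$, the integer $\delta_E(\Theta)$ is odd, and $\Pic U_E$ is infinite cyclic, generated by the class of $A'_1$.
\end{proposition}
\begin{proof}
We use Koszul complexes as in \cite[\S8]{VdB04}. The computation is the same over $F'$ and over $E$. For $w\in\ZZ$, consider the $\Theta'$-module $Q_w=\bigoplus_{j=0}^mA'_{w-j}$. The indecomposable projectives are $Q_0,\dots,Q_m$.

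The Koszul complex on $x_1,\dots,x_m$ resolves $F'[y_1,\dots,y_m]$, which vanishes in positive degrees. So for $w>m$ there is an exact sequence
\[
 0\to Q_{w-m}\to\cdots\to Q_{w-2}^{\oplus\binom m2}\to Q_{w-1}^{\oplus m}\to Q_w\to0.
\]
Using the $y_i$ instead, we get for $w<0$ an exact sequence
\[
 0\to Q_{w+m}\to\cdots\to Q_{w+1}^{\oplus m}\to Q_w\to0.
\]
By induction, every $Q_w$ has finite projective dimension. These sequences also show that the classes
\[
 q_a=\sum_{l=0}^m(-1)^l\binom ml[Q_{a+l}]
\]
vanish for $a\neq0$.

For $0\le w\le m$, the Koszul complex on all $2m$ variables resolves the simple top $T_w$ of $Q_w$ by sums of modules $Q_{w'}$. So $\Theta'$ has finite global dimension, and hence so does $\Theta$. The same resolution gives
\begin{equation}\label{eq:simple}
 [T_w]=\sum_{l=0}^m(-1)^l\binom mlq_{w-l}=(-1)^w\binom mwq_0.
\end{equation}
The class $q_0$ is non-zero, so
\[
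 G_0(\Theta_E|_U)=\ZZ^{m+1}/\ZZ q_0
\]
has rank $m$.

The involution $\sigma$ exchanges $T_w$ and $T_{m-w}$. If $m$ is odd, every simple $\Theta$-module has endomorphism ring $F'$. Then all the terms $\tau(\Theta\otimes D)$ vanish, and $\delta_E(\Theta)=m$.

If $m$ is even, exactly one simple $\Theta$-module has endomorphism ring $F$, and the others have endomorphism ring $F'$. So $\tau(\Theta\otimes D)=0$ for $D\neq F$. For $D=F$, the matrix of Lemma \ref{lem:tau} has a single entry, the coefficient of $[Q_{m/2}]$ in $[T_{m/2}]$. By \eqref{eq:simple} this entry is $\binom m{m/2}^2$, which is even. Hence $\tau(\Theta)=1$ and $\delta_E(\Theta)=m+1$. In both cases $\delta_E(\Theta)$ is odd.

Finally, Morita equivalence shows that $G_0(U_E)$ is generated by the line bundles $A'_j$. Taking determinants, $\Pic U_E$ is generated by $A'_1$. This class has infinite order, because $A'_j$ needs more than one generator for $j\neq0$.
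\end{proof}

\subsection{The Slope of a Resolution}

We identify $\Cl A_E=\Pic U_E$ with $\ZZ$ using Proposition \ref{prop:odd}. Slopes then lie in $\QQ/\ZZ$.

\begin{theorem}\label{thm:local}
Let $\Lambda$ be a twisted NCCR of $A$. Suppose that $\Lambda_E\cong\End(M)$ for some finite extension $E$ of $F'$ and some reflexive $A_E$-module $M$. Then the slope of $\Lambda_E$ is $(m-1)/2$ modulo $\ZZ$.
\end{theorem}
\begin{proof}
We may enlarge $E$ so that Proposition \ref{prop:even} applies. Let $\gamma$ generate the cyclic group $H=\Gal(E/F)$. It acts on $\Pic U_E=\ZZ$ by $-1$. Put $\mu=c_1(M)/\rk M\in\QQ$. Since $\Lambda$ is defined over $F$, we have $\gamma^*M\cong M\otimes L$ on $U_E$ for a line bundle $L$. Comparing first Chern classes gives $L=-2\mu$. In particular $2\mu\in\ZZ$, so it suffices to rule out $\mu\equiv m/2\pmod\ZZ$.

The Hochschild--Serre spectral sequence gives an exact sequence
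\[
 H^2(H,\mathcal O(U_E)^\times)\to\ker(\Br U\to\Br U_E)\to H^1(H,\Pic U_E)=\ZZ/2.
\]
We have $\mathcal O(U_E)^\times=E^\times\times(1+\m A_E)$, and the second factor is uniquely divisible. So the first term is $\Br F$. The second map sends $[\Lambda|_U]$ to the class of the cocycle $\gamma\mapsto L$, which is $2\mu$ modulo $2$. The slope of $\Theta_E$ is $m/2$, so the same map sends $[\Theta|_U]$ to $m$ modulo $2$.

If $\mu\equiv m/2\pmod\ZZ$, then $[\Lambda|_U]$ and $[\Theta|_U]$ therefore differ by an element of $\Br F$. By Remark \ref{rmk:morita}, $\delta_E(\Lambda)=\delta_E(\Theta)$. This contradicts Propositions \ref{prop:even} and \ref{prop:odd}.
\end{proof}

\section{Main Theorem}\label{sec:main}

Let $S=\bar k[x_1,y_1,\dots,x_n,y_n]$, graded by $\deg x_i=\beta_i$ and $\deg y_i=-\beta_i$. Put $V=\Spec S$ and $\bar R=S_0$, so that $X_\beta=\Spec\bar R$.

Let $V^\circ\subseteq V$ be the locus where, for each normal $\lambda$, some variable of positive $\lambda$-degree is non-zero. Its complement has codimension $\min m_\lambda\geq2$. At a point of $V^\circ$, the degrees of the non-vanishing variables lie in no closed half-space, and they generate $\ZZ^r$ by unimodularity. So the point is stable with trivial stabilizer, and Lemma \ref{lem:brauer} applies. In particular, $S$ is the Cox ring of $X_\beta$, and the class $\chi\in\ZZ^r=\Cl X_\beta$ is represented by the module $S_\chi$.

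Let $X=\Spec R$ be a toric form of $X_\beta$ over $k$. The group $\Gamma$ acts on the fan, so it acts semilinearly on $S$ by permuting the variables. We have $\gamma S_\chi=S_{\gamma\chi}$ and $R=\bar R^\Gamma$.

If $\Lambda$ is a twisted NCCR of $X$, then $\Lambda\otimes_k\bar k\cong\End(M)$ for a reflexive $\bar R$-module $M$. This follows from the proof of Lemma \ref{lem:brauer}, which uses only that the algebra is reflexive and Azumaya over $X^\circ$. So $\Lambda$ has a slope, which is a $\Gamma$-invariant element of $(\QQ/\ZZ)^r$.

\begin{proposition}\label{prop:necessary}
Let $\Lambda$ be a twisted NCCR of $X$ with slope $B$. Then
\[
 \lambda(B)\equiv\frac{m_\lambda-1}2\pmod\ZZ
\]
for every reversed normal $\lambda$.
\end{proposition}
\begin{proof}
Choose $\gamma\in\Gamma$ with $\gamma\lambda=-\lambda$, and put $m=m_\lambda$. Divide the variables into sets $\mathcal X_+$, $\mathcal X_-$ and $\mathcal X_0$ according to their $\lambda$-degree. The first two sets have $m$ elements each. They are exchanged by $\gamma$, while $\mathcal X_0$ is preserved.

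The automorphism $\gamma$ acts on the field $K=\bar k(\mathcal X_0)$ with finite orbits. Extend it to an element $\tilde\gamma\in\Gal(\bar K/K^\gamma)$. Replace $\gamma$ and $\tilde\gamma$ by their $2$-primary components; $\lambda$ is still reversed. The fixed field $F$ of $\tilde\gamma$ is then as in \S\ref{sec:local}.

Let $\bar C$ be the part of $\bar K[\mathcal X_+,\mathcal X_-]$ of $\lambda$-degree $0$, and let $C=\bar C^{\tilde\gamma}$. By Hilbert's Theorem 90, the $\bar K$-span of $\mathcal X_+$ has a basis fixed by $\tilde\gamma^2$. Its image under $\tilde\gamma$ is a basis of the span of $\mathcal X_-$. In these coordinates, the completion of $C$ at the origin is the ring $A$ of \S\ref{sec:local}. The inclusion $\bar R\subseteq\bar C$ induces a map $R\to A$. Let $\p$ be the preimage of the maximal ideal.

We check the hypotheses of Lemma \ref{lem:ascent} for $R_\p\to A$. Let $f\in\bar R$ be the product of the variables in $\mathcal X_0$. By unimodularity, there are $t_1,\dots,t_{r-1}\in\mathcal X_0$ whose degrees form a basis of $\ker\lambda$. So for every $\chi\in\ZZ^r$,
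\begin{equation}\label{eq:slice}
 \bigoplus_{\lambda(\chi')=\lambda(\chi)}S[f^{-1}]_{\chi'}=S[f^{-1}]_\chi\otimes_{\bar k}\bar k[t_1^{\pm1},\dots,t_{r-1}^{\pm1}].
\end{equation}
Take $\chi=0$. The ring $\bar C$ is obtained from the left side by localization and a field extension, so $\bar C$ is flat over $\bar R$. Equation \eqref{eq:slice} also shows that the ideal of the origin in $\bar C$ is generated by its intersection with $\bar R$. Since $\bar k/k$ is separable, it follows that $R_\p\to A$ is flat and that $\p$ generates the maximal ideal. Thus $\Lambda\otimes_RA$ is a twisted NCCR of $A$.

The isomorphism $\Lambda\otimes\bar k\cong\End(M)$ is defined over a finite extension of $k$, so $\Lambda\otimes_RA$ satisfies the hypothesis of Theorem \ref{thm:local}. By \eqref{eq:slice}, the induced map of class groups is $\lambda$. So the slope of $\Lambda\otimes_RA$ is $\lambda(B)$, and Theorem \ref{thm:local} gives the result.
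\end{proof}

For the converse, call $B\in\QQ^r$ \emph{generic} if $\lambda(B)\notin\frac12m_\lambda+\ZZ$ for every normal $\lambda$. Put
\[
 Z=\sum_{i=1}^n\bigl[-\tfrac12,\tfrac12\bigr]\beta_i,\qquad L_B=(B+Z)\cap\ZZ^r.
\]
The facets of $Z$ lie in the hyperplanes $\lambda=m_\lambda/2$. So for generic $B$, the boundary of $B+Z$ contains no lattice point. We use the following known result.

\begin{theorem}[\v Spenko--Van den Bergh, Halpern-Leistner--Sam]\label{thm:window}
If $B$ is generic, then $\End_{\bar R}\bigl(\bigoplus_{\chi\in L_B}S_\chi\bigr)$ is an NCCR of $\bar R$.
\end{theorem}

In this form, the statement follows from the magic window theorem \cite{HLS}, recalled in \cite[\S3]{SVdB21}. That theorem says that the line bundles indexed by $L_B$ sum to a tilting bundle on a generic GIT quotient of $V$. This quotient is a small resolution of $X_\beta$, and the endomorphism algebra of a tilting bundle on a crepant resolution is an NCCR \cite{IW}. The original construction is in \cite{SVdB17}.

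\begin{proposition}\label{prop:sufficient}
Let $B\in\QQ^r$ be generic. If its class in $(\QQ/\ZZ)^r$ is $\Gamma$-invariant, then $X$ has a twisted NCCR. If $B$ itself is $\Gamma$-invariant, then $X$ has an NCCR.
\end{proposition}
\begin{proof}
The algebra of Theorem \ref{thm:window} is the matrix algebra
\[
 \bar\Lambda=\bigoplus_{a,b\in L_B-B}S_{a-b}.
\]
The zonotope $Z$ is $\Gamma$-stable, being half the sum of the segments from $0$ to the degrees of the $2n$ variables. So the index set $L_B-B=Z\cap(\ZZ^r-B)$ is $\Gamma$-stable. Let $\gamma$ send the $(a,b)$ entry to the $(\gamma a,\gamma b)$ entry through its action on $S$. This defines a continuous semilinear action on $\bar\Lambda$. By Galois descent, $\Lambda=\bar\Lambda^\Gamma$ satisfies $\Lambda\otimes_k\bar k=\bar\Lambda$. The three conditions of Definition \ref{def:nccr} descend along a field extension, so $\Lambda$ is a twisted NCCR.

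If $B$ is invariant, then $\bigoplus_{\chi\in L_B}S_\chi$ is a $\Gamma$-stable submodule of $S$. It descends to a reflexive $R$-module whose endomorphism algebra is $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a toric form of $X_\beta$ over a field $k$ of characteristic $0$. Suppose that the image of $\Gamma$ in $GL_r(\ZZ)$ has order at most $2$, or that it contains $-1$.
\begin{enumerate}
\item $X$ has an NCCR if and only if $m_\lambda$ is odd for every reversed normal $\lambda$.
\item $X$ has a twisted NCCR if and only if there is a generic $B\in\QQ^r$ whose class in $(\QQ/\ZZ)^r$ is $\Gamma$-invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W=(\QQ^r)^\Gamma$. A reversed normal vanishes on $W$. Conversely, we claim that every normal $\lambda$ vanishing on $W$ is reversed. This is clear if the image of $\Gamma$ contains $-1$. Otherwise the image is generated by an element $\gamma$ with $\gamma^2=1$, and $(\lambda+\gamma\lambda)(\chi)=\lambda(\chi+\gamma\chi)=0$ for all $\chi$.

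There are finitely many normals, and each one which is not reversed is non-zero on $W$. So if $B_0\in\QQ^r$ satisfies $\lambda(B_0)\notin\frac12m_\lambda+\ZZ$ for all \emph{reversed} $\lambda$, then $B_0+W$ contains a generic point.

For (2), suppose $X$ has a twisted NCCR, and let $B_0$ represent its slope. By Proposition \ref{prop:necessary}, the previous paragraph applies to $B_0$. Every point of $B_0+W$ is invariant modulo $\ZZ^r$, so we obtain the required $B$. The converse is Proposition \ref{prop:sufficient}.

For (1), suppose $\End_R(M)$ is an NCCR. Its slope is represented by $c_1(M\otimes\bar k)/\rk M$, which lies in $W$. For a reversed $\lambda$, Proposition \ref{prop:necessary} then gives $(m_\lambda-1)/2\in\ZZ$. Conversely, if all these $m_\lambda$ are odd, we may take $B_0=0$. So $W$ contains a generic point, and Proposition \ref{prop:sufficient} gives an NCCR.
\end{proof}

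\begin{remark}
The proof shows that whenever one of these varieties has a twisted NCCR, it has one which becomes the endomorphism algebra of a sum of rank one modules over $\bar k$. Summands of higher rank give nothing extra here.
\end{remark}

\subsection{Counterexamples}

Let $\iota$ be the involution of $X_\beta$ which exchanges $x_i$ and $y_i$ for all $i$. For a quadratic extension $k(\sqrt a)/k$, let $X^a_\beta$ be the toric form on which the Galois involution acts through $\iota$. It acts on $\ZZ^r$ by $-1$, so every normal is reversed. For $k=\RR$, this is the algebraic quotient of $\CC^n$ by the compact torus $U(1)^r$.

Call $\beta$ \emph{decomposable} if each $\beta_i$ is, up to sign, a member of one fixed basis of $\ZZ^r$. In that case $X_\beta$ is a product of examples with $r=1$.

\begin{corollary}\label{cor:compact}
The variety $X^a_\beta$ has a twisted NCCR if and only if $\beta$ is decomposable.
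\end{corollary}
\begin{proof}
The invariant classes are those of $B=b/2$ with $b\in\ZZ^r$. Such a $B$ is generic exactly when $\lambda(b)+m_\lambda$ is odd for all normals $\lambda$. Since $m_\lambda\equiv\lambda(\sum\beta_i)\pmod2$, a generic $B$ exists if and only if there is a $b'\in\ZZ^r$ on which every normal is odd.

Choose a basis $e_1,\dots,e_r$ from among the $\beta_i$. The coordinate functionals $\lambda_1,\dots,\lambda_r$ are normals. If $\beta$ is decomposable, they are the only normals up to sign, and $b'=\sum e_j$ works. Otherwise some $\beta_i$ has two non-zero coordinates, say in positions $j$ and $l$. This $\beta_i$ and the $e_h$ with $h\neq j,l$ span a hyperplane with normal $\lambda_j\pm\lambda_l$. The three integers $\lambda_j(b')$, $\lambda_l(b')$ and $(\lambda_j\pm\lambda_l)(b')$ cannot all be odd.
\end{proof}

\begin{example}[A fourfold]\label{eg:fourfold}
Take $\beta=\{(1,0),(0,1),(-1,-1)\}$. The invariants are generated by $z_i=x_iy_i$ and by $u\pm\sqrt a\,v$, the products of the $x_i$ and of the $y_i$. So $X^a_\beta$ is the hypersurface $u^2-av^2=z_1z_2z_3$. It has no twisted NCCR unless $a$ is a square.
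\end{example}

\begin{example}[Hermitian matrices]\label{eg:hermitian}
Take $r=1$ and $\beta_1=\dots=\beta_m=1$. Then $X^a_\beta$ is the cone of Hermitian $m\times m$ matrices of rank at most one. It always has a twisted NCCR. It has an NCCR if and only if $m$ is odd.
\end{example}

\begin{example}[Singularities of large codimension]\label{eg:deep}
Repeat each vector of Example \ref{eg:fourfold} exactly $s$ times. Then $m_\lambda=2s$ for every normal, and the singular locus has codimension $4s-1$. The form $X^a_\beta$ still has no twisted NCCR.
\end{example}

\begin{corollary}\label{cor:equivariant}
If $\beta$ is not decomposable, then $\iota$ does not lift to an involution of any NCCR of the complex toric variety $X_\beta$.
\end{corollary}
\begin{proof}
Suppose it lifts to $\Lambda$. Let $k=\CC(t)$, and let the generator of $\Gal(k(\sqrt t)/k)$ act on $\Lambda\otimes_\CC k(\sqrt t)$ through the lift. The fixed ring is a twisted NCCR of $X^t_\beta$, which contradicts Corollary \ref{cor:compact}.
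\end{proof}

\section{Application: Complex Quotient Singularities}\label{sec:application}

Non-split toric varieties arise as localizations of quotients by reductive groups. So the obstruction also applies over $\CC$.

\begin{proposition}\label{prop:disconnected}
Suppose $\beta$ is not decomposable, and choose $s\geq1$ with $n+r+s$ even. Let $G=\GG_m^r\rtimes\ZZ/2$ act on $V\oplus\CC^s$, where the involution exchanges $x_i$ with $y_i$ and acts by $-1$ on $\CC^s$. Then $Y=(V\oplus\CC^s)\gq G$ is Gorenstein and has no twisted NCCR.
\end{proposition}
\begin{proof}
We have $Y=(X_\beta\times\AA^s)/(\ZZ/2)$, and the involution is free in codimension $1$. A generator of the canonical module of $X_\beta$ is obtained by contracting the volume form of $V$ with the $r$ Euler vector fields. The involution multiplies this generator by $(-1)^{n+r}$, and the volume form of $\AA^s$ by $(-1)^s$. So $Y$ has trivial canonical module. It is Cohen--Macaulay, hence Gorenstein.

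The generic fiber of $Y\to\AA^s/(\ZZ/2)$ is the form $X^a_\beta$ attached to the quadratic extension $\CC(\AA^s)/\CC(\AA^s)^{\ZZ/2}$. A twisted NCCR of $Y$ would localize to one of this form, contradicting Corollary \ref{cor:compact}.
\end{proof}

For Example \ref{eg:fourfold} and $s=1$, the variety $Y$ is the complex hypersurface $w^2=t(u^2-z_1z_2z_3)$. There are also examples with connected groups.

\begin{proposition}\label{prop:sl2}
Let $m\geq2$ be even. Let $V$ be the representation of $SL_2$ consisting of tuples $(q,v_1,\dots,v_m)$, where $q$ is a binary quadratic form and $v_i\in\CC^2$. Then $Y=V\gq SL_2$ is Gorenstein and has no twisted NCCR.
\end{proposition}
\begin{proof}
The ring of invariants is factorial and Cohen--Macaulay, hence Gorenstein. Let $V^\circ$ be the locus where one of the invariants $q(v_1)$ and $q(v_2)$ is non-zero. Its complement has codimension $2$. The stabilizer of a non-zero vector $v$ is unipotent, and it acts freely on the forms $q$ with $q(v)\neq0$. So $SL_2$ acts freely on $V^\circ$, which is therefore a torsor over an open subset of $Y$. By Lemma \ref{lem:brauer}, any twisted NCCR of $Y$ is an NCCR.

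Let $\Delta$ be the discriminant of $q$, and let $k=\CC(\Delta)$. Over $k$, the forms of discriminant $\Delta$ make up a homogeneous space with a rational point. Its stabilizer is the norm one torus of $k(\sqrt\Delta)$, which acts on $k^2\cong k(\sqrt\Delta)$ by multiplication. So the generic fiber of $\Delta\colon Y\to\AA^1$ is the cone of Hermitian $m\times m$ matrices of rank at most one. An NCCR of $Y$ would localize to an NCCR of this cone. Since $m$ is even, this contradicts Example \ref{eg:hermitian}.
\end{proof}

\end{document}
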